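\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sph}{\mathbb S}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\Hs}{\mathcal H_s}
\newcommand{\Nn}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Hardy--Lieb--Thirring inequalities for domains]{Hardy--Lieb--Thirring inequalities\\ of arbitrary order for domains}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Cwikel--Lieb--Rozenblum inequality, Lieb--Thirring inequality, Hardy--Rellich inequality, fractional Laplacian}

\begin{abstract}
We show that the Cwikel--Lieb--Rozenblum and Lieb--Thirring inequalities for $(-\Delta)^s$ survive the subtraction of the sharp boundary Hardy term, and we find the exact range of exponents, endpoints included. The result covers every real $s>0$ on convex domains and every integer $s$ on arbitrary domains, with constants that do not depend on the domain. The proof also gives a Hardy--Sobolev--Maz'ya inequality of every order.
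\end{abstract}

\maketitle

\section{Introduction}

Let $s>0$. We call a nonempty open set $\Omega\subsetneq\R^N$ \emph{admissible} if it is convex or if $s$ is an integer. On such a set, Hardy's inequality of order $s$ reads
\begin{equation}\label{eq:hardy}
h_\Omega[u]:=\int_{\R^N}|\xi|^{2s}|\hat u(\xi)|^2\,d\xi-\Hs\int_\Omega\frac{|u(x)|^2}{m_{2s}(x)^{2s}}\,dx\geq0,
\qquad u\in C_c^\infty(\Omega),
\end{equation}
where $\Hs=\Gamma(s+\frac12)^2/\pi$. The mean distance $m_{2s}$ is defined in \eqref{eq:m} below. If $\Omega$ is convex, then $m_{2s}\leq\dist(\cdot,\Omega^c)$ and $\Hs$ is sharp. Inequality \eqref{eq:hardy} is due to Davies \cite{Da} for $s=1$ and to Owen \cite{Ow} for integer $s$. For $0<s<1$ see \cite{BD,LS,FMT,BBZ}. A proof for all $s$ is contained in what follows.

We ask whether the difference $h_\Omega$ still obeys the semiclassical eigenvalue bounds that hold for $(-\Delta)^s$. For a potential $V\geq0$, let $E_1\leq E_2\leq\dots$ be the negative eigenvalues of
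\[
(-\Delta)^s-\Hs\, m_{2s}^{-2s}-V\qquad\text{in }L^2(\Omega),
\]
with Dirichlet conditions. Our main result answers the question for all orders, dimensions and exponents.

\begin{thm}\label{thm:main}
Let $N\geq1$, $s>0$ and $\gamma\geq0$ satisfy one of the conditions
\begin{enumerate}
\item[(a)] $\gamma>\max\{0,1-\frac N{2s}\}$,
\item[(b)] $\gamma=0$, $N>2s$ and $N\geq2$,
\item[(c)] $\gamma=1-\frac N{2s}$ and $N<2s$.
\end{enumerate}
Then there is a constant $L_{N,s,\gamma}<\infty$ such that
\begin{equation}\label{eq:main}
\sum_j|E_j|^\gamma\leq L_{N,s,\gamma}\int_\Omega V(x)^{\gamma+\frac N{2s}}\,dx
\end{equation}
for all admissible $\Omega$ and all $0\leq V\in L^{\gamma+N/(2s)}(\Omega)$. For every other triple $(N,s,\gamma)$, inequality \eqref{eq:main} fails on each admissible $\Omega$.
\end{thm}

For $\gamma=0$ the left side is the number of negative eigenvalues, so (b) is a Cwikel--Lieb--Rozenblum (CLR) inequality. Along with it we obtain the following Hardy--Sobolev--Maz'ya inequality.

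\begin{thm}\label{thm:HSM}
Let $N\geq2$, $0<s<N/2$ and $q=2N/(N-2s)$. There is a constant $S_{N,s}>0$ such that
\[
h_\Omega[u]\geq S_{N,s}\|u\|_q^2
\]
for all admissible $\Omega$ and all $u\in C_c^\infty(\Omega)$.
\end{thm}

For $s=1$ these inequalities were proved by Frank and Loss \cite{FL}, except for the case $N=1$, $\gamma=1/2$, which they left open. On the half-line, case (c) is due to Ekholm and Frank \cite{EF2} for $s=1$ and to Ekholm and Enblom \cite{EE} for $s=2$. Hardy terms that are singular at one point were treated in \cite{EF1,FLS1,Fr1}; for them there is no CLR inequality. Frank and Loss pass from a Sobolev inequality to eigenvalue bounds by a theorem of \cite{FLS2}, which requires a positivity preserving semigroup. That route can also be used for $s<1$ when a Sobolev inequality and a positive supersolution are at hand, but it is closed for $s>1$. To our knowledge, case (b) with $s>1$ is new even for the biharmonic operator on a half-space.

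On a half-space, Theorem~\ref{thm:HSM} goes back to Maz'ya \cite{Ma} for $s=1$, to Filippas, Moschini and Tertikas \cite{FMT} for $0<s<1$, and to Lu and Yang \cite{LY1,LY2} for higher orders. For $1/2<s<1$ and convex $\Omega$ it follows from the theorem of Dyda and Frank \cite{DF}; see also \cite{FMT}. If $\Omega$ is convex and $m_{2s}$ is replaced by the distance, one can raise the order in these results by an integer, by applying them to derivatives of $u$. This reaches neither the range $0<s\leq1/2$ on convex sets nor the weight $m_{2s}$ for $s>1$, and there Theorem~\ref{thm:HSM} appears to be new. For recent progress on first order inequalities in $L^p$, see \cite{BKS}.

Our proof builds on the idea of \cite{FL,DF}. There one proves a remainder estimate on intervals, applies it in $N$ orthogonal directions, multiplies the results as in the Gagliardo--Nirenberg argument, and averages over the directions. The one-dimensional estimate in those papers is nonlinear and concerns a single function. We replace it by an approximation property of certain \emph{linear} smoothing operators that reproduce the ground state, and we multiply the operators rather than the estimates. They do not commute, but this turns out to be harmless. Their product can then take the place of the spectral projection in the method of Rumin \cite{Ru}, which Frank \cite{Fr2} applied to the CLR inequality. The use of piecewise polynomial approximation in eigenvalue problems goes back to Birman and Solomyak \cite{BS}. In case (c) we also use a length scale adapted to $V$, as Weidl \cite{We} and Netrusov and Weidl \cite{NW} did for integer $s$ without a Hardy term.

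Let us fix the notation. The Fourier transform is unitary, and $\E_s[u]=\int|\xi|^{2s}|\hat u|^2\,d\xi$ in any dimension. We write $d\omega$ for the uniform \emph{probability} measure on $\Sph^{N-1}$ and put $b_{N,s}=\int|\omega_1|^{2s}\,d\omega$. As in \cite{Da,Ow,LS},
\begin{equation}\label{eq:m}
d_\omega(x)=\inf\{|t|:x+t\omega\notin\Omega\},\qquad
\frac1{m_{2s}(x)^{2s}}=\frac1{b_{N,s}}\int_{\Sph^{N-1}}\frac{d\omega}{d_\omega(x)^{2s}}.
\end{equation}
On a half-space $m_{2s}$ is the distance to the boundary. Comparison with supporting half-spaces gives $m_{2s}\leq\dist(\cdot,\Omega^c)$ on convex sets.

We define the $E_j$ as the negative min-max values of $h_\Omega[u]-\int V|u|^2$ on $C_c^\infty(\Omega)$. (The bounds below imply that $V$ is infinitesimally form bounded, so these are the negative eigenvalues of the operator given by the closure of the form.) For $\tau\geq0$, the number $\Nn(\tau,V)$ of $E_j<-\tau$ is the supremum of the dimensions of the subspaces $X\subset C_c^\infty(\Omega)$ such that
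\begin{equation}\label{eq:neg}
h_\Omega[u]+\tau\|u\|_2^2<\int_\Omega V|u|^2\,dx\qquad\text{for all }0\neq u\in X.
\end{equation}
For $\gamma>0$ we have
\begin{equation}\label{eq:layer}
\sum_j|E_j|^\gamma=\gamma\int_0^\infty\Nn(\tau,V)\,\tau^{\gamma-1}\,d\tau.
\end{equation}
Functions are extended by zero outside their domains. The letters $c,C$ denote positive constants that depend only on $N$, $s$ and the exponents involved, and $A\asymp B$ means $cB\leq A\leq CB$.

Section~\ref{sec:number} proves Theorem~\ref{thm:HSM} and cases (a) and (b), and Section~\ref{sec:critical} proves case (c). Each of them rests on one lemma about intervals. These two lemmas are proved in Section~\ref{sec:interval}. In Section~\ref{sec:optimal} we show that the remaining triples fail, and we carry the results over to the regional fractional Laplacian on arbitrary domains.

\section{The inequality for the number of eigenvalues}\label{sec:number}

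\subsection{Reduction to intervals}

For an open interval $I\subset\R$, bounded or not, let $d(x)=\dist(x,\R\setminus I)$ and
\[
h_I[f]=\E_s[f]-\Hs\int_I\frac{|f(x)|^2}{d(x)^{2s}}\,dx,\qquad f\in C_c^\infty(I).
\]
We allow $I=\R$, in which case $d=\infty$. For $\omega\in\Sph^{N-1}$, $y\in\omega^\perp$ and $u\in C_c^\infty(\Omega)$, put $u_{y,\omega}(t)=u(y+t\omega)$ and
\begin{equation}\label{eq:homega}
h^\omega[u]=\int_{\omega^\perp}\sum_I h_I[\one_I u_{y,\omega}]\,dy,
\end{equation}
where $I$ runs over the components of $\{t:y+t\omega\in\Omega\}$. If $\Omega$ is admissible, then either there is at most one component or $\E_s$ is local. In both cases Plancherel's theorem gives
\[
h^\omega[u]=\int_{\R^N}|\xi\cdot\omega|^{2s}|\hat u|^2\,d\xi-\Hs\int_\Omega |u|^2d_\omega^{-2s}\,dx.
\]
Hence
\begin{equation}\label{eq:average}
\int_{\Sph^{N-1}}h^\omega[u]\,d\omega=b_{N,s}\,h_\Omega[u].
\end{equation}

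Here is our first key lemma. Throughout the paper,
\[
\beta=\max\{0,\tfrac12-s\}.
\]

\begin{lem}\label{lem:key}
For every open interval $I$ and every $r>0$ there is an integral operator $P_r$ on $L^2(I)$, of norm at most $C$, such that
\begin{equation}\label{eq:kernel}
|P_r(x,y)|\leq\frac Cr\Big(1+\frac r{d(x)}\Big)^{\beta}\one_{\{|x-y|<2r\}}
\end{equation}
and
\begin{equation}\label{eq:key}
\int_0^\infty\|f-P_rf\|_2^2\,\frac{dr}{r^{1+2s}}\leq C\,h_I[f],\qquad f\in C_c^\infty(I).
\end{equation}
The constant depends only on $s$. The kernel is a Borel function of $x$, $y$, $r$ and the endpoints of $I$.
\end{lem}

In particular $h_I\geq0$, so \eqref{eq:hardy} follows from \eqref{eq:average}. We postpone the proof of the lemma to Section~\ref{sec:interval} and first derive its $N$-dimensional form. Operators act on a vector $U=(u_1,\dots,u_n)$ componentwise, $|U|$ is the Euclidean length, and $\|U\|_q$ is the $L^q$ norm of $|U|$. No constant will depend on $n$.

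\begin{prop}\label{prop:product}
Let $U=(u_1,\dots,u_n)$ with $u_i\in C_c^\infty(\Omega)$. There are linear operators $\Pi_r$, $r>0$, on $L^2(\Omega)$, of norm at most $C$, such that
\begin{equation}\label{eq:approx}
\int_0^\infty\|U-\Pi_rU\|_2^2\,\frac{dr}{r^{1+2s}}\leq C\sum_{i=1}^nh_\Omega[u_i].
\end{equation}
Moreover, if $2<q<\infty$ and $\beta q<1$, there are linear operators $\Pi_r'$ and a function $R\geq0$, independent of $r$, such that
\begin{gather}
|\Pi_r'u(x)|\leq Cr^{-N}\int_{B(x,2\sqrt N\,r)}|u|\,dy\qquad\text{for all }u\in C_c^\infty(\Omega),\label{eq:local}\\
|\Pi_rU-\Pi_r'U|\leq R,\qquad\|R\|_q\leq\tfrac12\|U\|_q.\label{eq:rest}
\end{gather}
If $s\geq1/2$, one can take $\Pi_r'=\Pi_r$ and $R=0$.
\end{prop}

\begin{proof}
By \eqref{eq:average} and averaging over the orthogonal group, there is an orthonormal basis $\omega_1,\dots,\omega_N$ with
\[
\sum_{j=1}^N\sum_{i=1}^nh^{\omega_j}[u_i]\leq Nb_{N,s}\sum_{i=1}^nh_\Omega[u_i].
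\]
Let $P_{j,r}$ act as $P_r$ on each component of each section of $\Omega$ in direction $\omega_j$. It has norm at most $C$ on $L^2(\Omega)$. We put $\Pi_r=P_{1,r}\cdots P_{N,r}$. Since
\[
1-\Pi_r=\sum_{j=1}^NP_{1,r}\cdots P_{j-1,r}(1-P_{j,r}),
\]
we have $\|U-\Pi_rU\|_2^2\leq C\sum_j\|U-P_{j,r}U\|_2^2$. Now \eqref{eq:approx} follows by applying \eqref{eq:key} on each line.

For $F\geq0$ on $\R$ let $A_rF(x)=r^{-1}\int_{|y-x|<2r}F(y)\,dy$. If $s\geq1/2$, then $|P_rf|\leq CA_r|f|$. The composition of the operators $A_r$ in the $N$ directions is $r^{-N}$ times the integral over a cube of side $4r$. Hence $\Pi_r$ itself satisfies \eqref{eq:local}.

Let now $s<1/2$. For $0<\eta\leq1$ and $F\geq0$ on an interval $I$, define
\[
T_\eta F(x)=\sup_{r>d(x)/\eta}\Big(\frac r{d(x)}\Big)^\beta A_rF(x),\qquad x\in I,
\]
with $T_\eta=0$ if $I=\R$. We claim that
\begin{equation}\label{eq:small}
\|T_\eta F\|_{L^q(I)}\leq C\eta^{\frac1q-\beta}\|F\|_{L^q(I)}.
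\end{equation}
By symmetry it is enough to consider those $x$ whose nearest endpoint is the left one, and we place this endpoint at $0$. Let $\bar F(y)=y^{-1}\int_0^yF$. If $r>x$ and $3r\leq\lambda x\leq6r$, then $A_rF(x)\leq6\bar F(\lambda x)$. Integrating over these $\lambda$ gives
\[
T_\eta F(x)\leq C\int_{1/\eta}^\infty\lambda^{\beta-1}\bar F(\lambda x)\,d\lambda.
\]
The classical Hardy inequality gives $\|\bar F(\lambda\,\cdot)\|_q\leq\frac q{q-1}\lambda^{-1/q}\|F\|_q$. Since $\beta<1/q$, Minkowski's inequality yields \eqref{eq:small}.

Put $MF=\sup_rA_rF+T_1F$. By \eqref{eq:small} and the Hardy--Littlewood maximal theorem, $M$ is bounded on $L^q(I)$. Split $P_r=P_r'+P_r''$, where $P_r''=\one_{\{d<\eta r\}}P_r$. By \eqref{eq:kernel} we have, also for vector-valued $f$,
\[
|P_r'f|\leq|P_rf|\leq CM|f|,\qquad|P_r'f|\leq C\eta^{-\beta}A_r|f|,\qquad|P_r''f|\leq CT_\eta|f|,
\]
with $C$ independent of $\eta$. Thus $\Pi_r'=P_{1,r}'\cdots P_{N,r}'$ satisfies \eqref{eq:local} with constant $C\eta^{-N\beta}$. Moreover,
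\[
\Pi_r-\Pi_r'=\sum_{j=1}^NP_{1,r}'\cdots P_{j-1,r}'\,P_{j,r}''\,P_{j+1,r}\cdots P_{N,r}.
\]
The operators $M$ and $T_\eta$ preserve order. Marking the direction in which they act by an index, we obtain
\[
|\Pi_rU-\Pi_r'U|\leq R:=C\sum_{j=1}^NM_1\cdots M_{j-1}\,T_{\eta,j}\,M_{j+1}\cdots M_N|U|.
\]
Hence $\|R\|_q\leq C\eta^{1/q-\beta}\|U\|_q$, and \eqref{eq:rest} holds once $\eta=\eta(N,s,q)$ is small.
\end{proof}

\subsection{Counting eigenvalues}

The next proposition contains Theorem~\ref{thm:HSM} and case (b), and it quickly gives case (a).

\begin{prop}\label{prop:count}
Let $\kappa\geq\frac N{2s}$, $\kappa>\max\{1,\frac1{2s}\}$ and $q=\frac{2\kappa}{\kappa-1}$. If $\kappa=\frac N{2s}$, put $\tau=0$ and $\lambda=1$. Otherwise let $\tau>0$ and put $\lambda=\tau^{\frac N{2s\kappa}-1}$. Then
\begin{equation}\label{eq:sob}
Q[u]:=\lambda\big(h_\Omega[u]+\tau\|u\|_2^2\big)\geq c\|u\|_q^2,\qquad u\in C_c^\infty(\Omega),
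\end{equation}
and
\begin{equation}\label{eq:count}
\Nn(\tau,V)\leq C\lambda^\kappa\int_\Omega V^\kappa\,dx,\qquad 0\leq V\in L^\kappa(\Omega).
\end{equation}
\end{prop}

\begin{proof}
Put $\sigma=N/(2\kappa)\leq s$. We have $2\sigma q/N=q-2$, and $\kappa>1/(2s)$ implies $\beta q<1$.

Let $U=(u_1,\dots,u_n)$ with $u_i\in C_c^\infty(\Omega)$, and let $B>0$ be such that
\begin{equation}\label{eq:B}
\Big\|\sum_iz_iu_i\Big\|_q\leq B|z|\qquad\text{for all }z\in\mathbb C^n.
\end{equation}
We claim that
\begin{equation}\label{eq:system}
\sum_iQ[u_i]\geq cB^{2-q}\|U\|_q^q.
\end{equation}

Take $\Pi_r$, $\Pi_r'$ and $R$ from Proposition~\ref{prop:product}. Then
\begin{equation}\label{eq:sigma}
\int_0^\infty\|U-\Pi_rU\|_2^2\,\frac{dr}{r^{1+2\sigma}}\leq C\sum_iQ[u_i].
\end{equation}
For $\sigma=s$ this is \eqref{eq:approx}. For $\sigma<s$ we use \eqref{eq:approx} on $r<\tau^{-1/(2s)}$, and $\|\Pi_r\|\leq C$ on the rest.

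By linearity, \eqref{eq:local}, H\"older's inequality and \eqref{eq:B},
\[
|\Pi_r'U(x)|=\sup_{|z|=1}\Big|\Pi_r'\Big(\sum_iz_iu_i\Big)(x)\Big|\leq CBr^{-N/q}.
\]
Let $F=(|U|-R)_+$. By \eqref{eq:rest} we have $\|F\|_q\geq\frac12\|U\|_q$ and
\[
|U-\Pi_rU|\geq(F-CBr^{-N/q})_+.
\]
A change of scale in $r$ shows that, at every point,
\[
\int_0^\infty(F-CBr^{-N/q})_+^2\,\frac{dr}{r^{1+2\sigma}}=cF^2\Big(\frac FB\Big)^{2\sigma q/N}=cB^{2-q}F^q.
\]
We integrate over $\Omega$ and use \eqref{eq:sigma}. This proves \eqref{eq:system}.

We apply \eqref{eq:system} twice. With $n=1$ and $B=\|u\|_q$ it gives \eqref{eq:sob}. Next, let $X$ be an $n$-dimensional space satisfying \eqref{eq:neg}, and let $u_1,\dots,u_n$ be a $Q$-orthonormal basis of $X$. By \eqref{eq:sob}, condition \eqref{eq:B} holds with $B=C$. So \eqref{eq:system} gives $\|U\|_q^q\leq Cn$, and therefore
\[
n=\sum_iQ[u_i]\leq\lambda\int_\Omega V|U|^2\,dx\leq\lambda\|V\|_\kappa\|U\|_q^2\leq C\lambda\|V\|_\kappa\,n^{1-1/\kappa}.
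\]
This proves \eqref{eq:count}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:HSM} and of Theorem~\ref{thm:main} in cases (a) and (b)]
If $N\geq2$ and $N>2s$, then $\kappa=N/(2s)$ is allowed in Proposition~\ref{prop:count}. This gives Theorem~\ref{thm:HSM} and case (b).

In case (a) we choose $\kappa$ with $\max\{1,\frac N{2s}\}<\kappa<\gamma+\frac N{2s}$ and argue as in \cite{LT}. We have $\Nn(\tau,V)\leq\Nn(\tau/2,(V-\tau/2)_+)$, so \eqref{eq:layer} and \eqref{eq:count} give
\[
\sum_j|E_j|^\gamma\leq C\int_\Omega\int_0^\infty\tau^{\gamma+\frac N{2s}-\kappa-1}\Big(V-\frac\tau2\Big)_+^\kappa\,d\tau\,dx=C\int_\Omega V^{\gamma+\frac N{2s}}\,dx.\qedhere
\]
\end{proof}

\section{The inequality with the critical exponent}\label{sec:critical}

We turn to case (c), in which $V$ is only integrable. The plan is to replace $V$ by a slowly varying potential. For this we need to know that $h_\Omega$ controls smoothness of any order below $s$ on a variable length scale.

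From now on $k=\lfloor s\rfloor+1$, and
\[
\Delta_z^ku(x)=\sum_{i=0}^k(-1)^{k-i}\binom ki u(x+iz).
\]
For $0<\theta<s$ and a $1$-Lipschitz function $\ell:\R^N\to(0,\infty)$, let
\[
D_\ell u(x)=\ell(x)^{2\theta-2s}\int_{|z|<\ell(x)/(2k)}\frac{|\Delta_z^ku(x)|^2}{|z|^{N+2\theta}}\,dz.
\]
Our second key lemma concerns this quantity in dimension one.

\begin{lem}\label{lem:key2}
Let $0<\theta<s$. For every open interval $I$, every $1$-Lipschitz function $\ell:\R\to(0,\infty)$ and every $f\in C_c^\infty(I)$,
\begin{equation}\label{eq:key2}
\int_\R D_\ell f\,dx\leq C\Big(h_I[f]+\int_I\ell^{-2s}|f|^2\,dx\Big),
\end{equation}
where $C$ depends only on $s$ and $\theta$.
\end{lem}

The proof is again deferred to Section~\ref{sec:interval}.

\begin{proof}[Proof of Theorem~\ref{thm:main} in case (c)]
Fix $\theta\in(N/2,s)$. Let $0\leq V\in L^1(\Omega)$, $V\neq0$, and let $\varepsilon>0$ be a small number to be chosen in terms of $N$ and $s$. Until it is chosen, constants do not depend on it.

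\emph{Step 1: a length scale.} Since $2s>N$, the equation
\begin{equation}\label{eq:ell}
\ell(x)^{2s-N}\int_{B(x,\ell(x))}V\,dy=\varepsilon
\end{equation}
has a unique solution $\ell(x)>0$ for each $x\in\R^N$. The inclusion $B(x,\rho)\subset B(y,\rho+|x-y|)$ shows that $\ell$ is $1$-Lipschitz. Because $V$ is integrable, $\ell$ is bounded away from zero and tends to infinity as $|x|\to\infty$. Put $W=\ell^{-2s}$. We claim that
\begin{equation}\label{eq:WV}
\int_{\R^N}W\,dx\leq C\varepsilon^{-1}\int_\Omega V\,dx.
\end{equation}

Choose points $x_1,x_2,\dots$ for as long as possible, where $x_i$ minimizes $\ell$ among the points $x$ for which the open ball $B(x,\ell(x))$ misses all the earlier balls $B(x_j,\ell(x_j))$. These points form a closed set, so the minimum exists. If the process does not stop, then $\ell(x_i)\to\infty$. Hence every ball $B(x,\ell(x))$ meets a chosen ball. For the first one that it meets, $\ell(x_i)\leq\ell(x)$ and $|x-x_i|\leq2\ell(x)$. It follows that
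\[
\int_{\R^N}W\,dx\leq C\sum_i\int_{\R^N}\frac{dx}{(\ell(x_i)+|x-x_i|)^{2s}}=C\sum_i\ell(x_i)^{N-2s}.
\]
The chosen balls are disjoint, so \eqref{eq:ell} gives \eqref{eq:WV}.

\emph{Step 2: replacing $V$ by $W$.} Let $u\in C_c^\infty(\Omega)$. In polar coordinates for $z$, the integral $\int_{\R^N}D_\ell u$ is a constant times the integral over $\omega\in\Sph^{N-1}$ and $y\in\omega^\perp$ of the same expression in dimension one, formed with $u_{y,\omega}$ and $\ell_{y,\omega}$. A difference of order $k$ involves at most $k+1$ components of the section. So Lemma~\ref{lem:key2}, applied to each component, and \eqref{eq:average} give
\begin{equation}\label{eq:Dl}
\int_{\R^N}D_\ell u\,dx\leq C\Big(h_\Omega[u]+\int_\Omega W|u|^2\,dx\Big).
\end{equation}

We combine this with a local Sobolev embedding. Let
\[
K_\rho u=u-\frac{(-1)^k}{|B(0,\rho)|}\int_{|z|<\rho}\Delta_z^ku\,dz.
\]
This is the convolution of $u$ with a function bounded by $C\rho^{-N}$ and supported in $\{|y|\leq k\rho\}$, and $K_\rho u\to u$ pointwise as $\rho\to0$. From
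\[
K_{\rho/2}-K_\rho=K_{\rho/2}(1-K_\rho)-K_\rho(1-K_{\rho/2})
\]
and the Schwarz inequality we get
\[
|K_{\rho/2}u(x)-K_\rho u(x)|^2\leq C\rho^{2\theta-N}\int_{B(x,k\rho)}\int_{|z|<\rho}\frac{|\Delta_z^ku(y)|^2}{|z|^{N+2\theta}}\,dz\,dy.
\]
We take square roots and sum over $\rho=2^{-i}\ell(x)/(4k)$, $i\geq0$. The series converges because $2\theta>N$. For $|y-x|<\ell(x)/4$ we have $\frac34\ell(x)\leq\ell(y)\leq\frac54\ell(x)$, and so
\[
|u(x)|^2\leq C\int_{\{y:\,|x-y|<\ell(y)\}}\ell(y)^{2s-N}\big(D_\ell u(y)+W(y)|u(y)|^2\big)\,dy.
\]
We multiply by $V(x)$ and integrate. By \eqref{eq:ell} and \eqref{eq:Dl},
\begin{equation}\label{eq:VW}
\int_\Omega V|u|^2\,dx\leq C\varepsilon\Big(h_\Omega[u]+\int_\Omega W|u|^2\,dx\Big).
\end{equation}

\emph{Step 3: counting.} Let $\tau>0$ and let $X$ be an $n$-dimensional space satisfying \eqref{eq:neg}. Let $U=(u_1,\dots,u_n)$ be a basis of $X$ that is orthonormal in $L^2(W\,dx)$. For small $\varepsilon$, \eqref{eq:neg} and \eqref{eq:VW} imply
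\begin{equation}\label{eq:epsn}
\sum_ih_\Omega[u_i]+\tau\|U\|_2^2\leq C\varepsilon n.
\end{equation}
Since $s>1/2$, the operators $\Pi_r$ of Proposition~\ref{prop:product} satisfy \eqref{eq:local}. Fix $x\in\Omega$ and let $\ell(x)<8\sqrt N\,r<2\ell(x)$. Then $W\asymp r^{-2s}$ on $B(x,2\sqrt N\,r)$. Applying \eqref{eq:local} and the Schwarz inequality to the functions $\sum_iz_iu_i$ with $|z|=1$, we find
\[
W(x)|\Pi_rU(x)|^2\leq C\ell(x)^{-N}.
\]
Averaging over these $r$ with respect to $dr/r$ gives
\[
W(x)|U(x)|^2\leq C\int_0^\infty|U(x)-\Pi_rU(x)|^2\,\frac{dr}{r^{1+2s}}+C\ell(x)^{-N}.
\]
We use this bound where $W>\tau$, and $W|U|^2\leq\tau|U|^2$ elsewhere. By \eqref{eq:approx} and \eqref{eq:epsn},
\[
n=\int_\Omega W|U|^2\,dx\leq C\varepsilon n+C\int_{\{W>\tau\}}\ell^{-N}\,dx.
\]
Now fix $\varepsilon$ so small that the first term on the right is at most $n/2$. Then $\Nn(\tau,V)\leq C\int_{\{W>\tau\}}\ell^{-N}\,dx$ for all $\tau>0$. For $\gamma=1-N/(2s)$, \eqref{eq:layer} and \eqref{eq:WV} yield
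\[
\sum_j|E_j|^\gamma\leq C\int_{\R^N}W^\gamma\ell^{-N}\,dx=C\int_{\R^N}W\,dx\leq C\int_\Omega V\,dx.\qedhere
\]
\end{proof}

\section{The inequalities on an interval}\label{sec:interval}

It remains to prove Lemmas~\ref{lem:key} and~\ref{lem:key2}. Both are invariant under translations, dilations and reflections. Apart from $I=\R$, we therefore need only two models:
\begin{align*}
I&=(0,\infty),&\delta(x)&=x,&t(x)&=\log x,\\
I&=(0,1),&\delta(x)&=x(1-x),&t(x)&=\log\frac x{1-x}.
\end{align*}
In both of them $d/2\leq\delta\leq d$ and $dt=dx/\delta$. For $f\in C_c^\infty(I)$ we write
\[
f=wv,\qquad w=\delta^{s-1/2},\qquad v(x)=g(t(x)),
\]
so that $g\in C_c^\infty(\R)$.

\subsection{A ground state representation}

The identity in the next lemma is known. It is the one-dimensional case of the conformal relation between $(-\Delta)^s$ and a multiplier on hyperbolic space; compare \cite{LY2}, and \cite{BD,LS} for $s<1$. We include a short proof.

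\begin{lem}\label{lem:gsr}
Let $\mu(\xi)=|\Gamma(s+\frac12+i\xi)|^2/|\Gamma(\frac12+i\xi)|^2$. In both models,
\begin{equation}\label{eq:gsr}
h_I[f]=\int_\R(\mu(\xi)-\Hs)|\hat g(\xi)|^2\,d\xi+\Hs\int_I(\delta^{-2s}-d^{-2s})|f|^2\,dx.
\end{equation}
Here $\mu(\xi)-\Hs\asymp\xi^2(1+\xi^2)^{s-1}$. The last term in \eqref{eq:gsr} vanishes for $I=(0,\infty)$ and is comparable to $\int_0^1|v|^2\,dx$ for $I=(0,1)$.
\end{lem}

\begin{proof}
Since $\int|g|^2\,dt=\int|f|^2\delta^{-2s}\,dx$, identity \eqref{eq:gsr} amounts to
\begin{equation}\label{eq:mellin}
\E_s[f]=\int_\R\mu(\xi)|\hat g(\xi)|^2\,d\xi.
\end{equation}
First let $I=(0,\infty)$. The Riemann--Liouville derivative
\[
F(x)=\frac1{\Gamma(k-s)}\int_{-\infty}^x(x-y)^{k-s-1}f^{(k)}(y)\,dy
\]
has Fourier transform $(i\xi)^s\hat f$, so $\E_s[f]=\|F\|_2^2$. It vanishes to the left of $\supp f$ and is $O(x^{-1-s})$ at infinity. For $\operatorname{Re}z>k-s$, the beta integral and $k$ integrations by parts give
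\[
\int_0^\infty x^{-z}F(x)\,dx=\frac{\Gamma(z+s)}{\Gamma(z)}\int_0^\infty x^{-z-s}f(x)\,dx.
\]
By analyticity this holds for $\operatorname{Re}z>0$. We take $z=\frac12+i\xi$ and apply Plancherel's theorem in the variable $\log x$. This gives \eqref{eq:mellin}.

Because $\mu$ is even, it follows that $f^*(x)=x^{2s-1}f(1/x)$ satisfies $\E_s[f^*]=\E_s[f]$. Now let $I=(0,1)$. Then $f^*$ is supported in $(1,\infty)$, and $f^*(1+y)=y^{s-1/2}g(-\log y)$ for $y>0$. Translation invariance and the half-line case give \eqref{eq:mellin} again.

The product formula for the gamma function shows that
\[
\frac{\mu(\xi)}{\Hs}=\prod_{j=0}^\infty\frac{1+\xi^2/(j+\frac12)^2}{1+\xi^2/(j+s+\frac12)^2}\geq\frac{1+4\xi^2}{1+\xi^2/(s+\frac12)^2}.
\]
Also, $\mu$ is smooth and even with $\mu(0)=\Hs$, and $\mu(\xi)/|\xi|^{2s}\to1$ at infinity by Stirling's formula. This gives the bounds on $\mu-\Hs$. Finally, on $(0,1)$ we have $\delta=d(1-d)$, so
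\[
\delta^{-2s}-d^{-2s}=\delta^{-2s}\big(1-(1-d)^{2s}\big)\asymp\delta^{1-2s}=w^{-2}.\qedhere
\]
\end{proof}

We shall use the lemma in a discrete form, which says that $v$ is close to a constant on each dyadic scale. Let $j$ run over $\mathbb Z$ if $I=(0,\infty)$, and over $j\geq1$ if $I=(0,1)$. Put
\[
I_j=(2^{-j-1},2^{-j}),\qquad Y=(\tfrac14,\tfrac32),\qquad v_j(y)=v(2^{-j}y)\quad(y\in Y).
\]
Note that $w^2\asymp2^{-j(2s-1)}$ on $I_j$.

\begin{cor}\label{cor:discrete}
There are numbers $c_j$ such that, with $a_j=\|v_j-c_j\|_{H^s(Y)}$,
\begin{equation}\label{eq:discrete}
\sum_j\big(a_j^2+|c_{j+1}-c_j|^2\big)\leq Ch_I[f].
\end{equation}
If $I=(0,1)$, then also $|c_1|^2\leq Ch_I[f]$.
\end{cor}

\begin{proof}
Write $g=g_0+g_1$, where $\hat g_0=\one_{[-1,1]}\hat g$. By Lemma~\ref{lem:gsr},
\[
\|g_0'\|_{H^k(\R)}^2+\|g_1\|_{H^s(\R)}^2\leq Ch_I[f].
\]
We have $v_j=g(t_j+\phi_j)$, where $t_j=-j\log2$, and $\phi_j(y)$ equals $\log y$ in the first model and $\log y-\log(1-2^{-j}y)$ in the second. The functions $\phi_j$ map $Y$ into $(-2,2)$ and satisfy $\phi_j'\geq2/3$. Their derivatives of each order are bounded uniformly in $j$.

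By the chain rule, the map $G\mapsto(G(t_j+\phi_j))_j$ is bounded from $H^a(\R)$ to $\ell^2(H^a(Y))$ for $a=0$ and $a=k$. By interpolation it is bounded for $a=s$. We apply this to $g_1$. For $g_0$ we put $c_j=g_0(t_j)$ and observe that
\[
\|g_0(t_j+\phi_j)-c_j\|_{H^k(Y)}+|c_{j+1}-c_j|\leq C\|g_0'\|_{H^k(t_j-2,t_j+2)}.
\]
Squaring and summing proves \eqref{eq:discrete}. If $I=(0,1)$, then $|c_1|^2\leq Ca_1^2+C\int_0^1|v|^2\,dx$, and Lemma~\ref{lem:gsr} gives the last assertion.
\end{proof}

\subsection{Proofs of the key lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Let $I$ be one of the two models or $\R$; in the last case put $w=1$. For other intervals we transport the operators by the affine map onto the model, taken to be an isometry for half-lines. The required measurability will be clear from the construction.

\emph{Step 1: the operators.} Let $\mathcal P$ be the space of polynomials of degree less than $k$. If $r>|I|$, put $P_r=0$. Otherwise divide $I$ into the dyadic intervals $J$ with $r\leq|J|<2r$. On each of them, $P_r$ will be a projection of $L^2(J)$ onto $w\mathcal P$.

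For $s\geq1/2$ we take the orthogonal projection. Since $d$ is concave, $\sup_Jw$ is at most $C$ times the infimum of $w$ over the middle third of $J$. All norms on $\mathcal P$ are equivalent, so
\[
\|wp\|_{L^\infty(J)}\leq C|J|^{-1/2}\|wp\|_{L^2(J)},\qquad p\in\mathcal P.
\]
Hence the kernel of the projection is bounded by $C/|J|$.

For $s<1/2$ we have $k=1$, and we put $P_rf=w\int_Jf\big/\int_Jw$ on $J$. The kernel is at most
\[
\frac{w(x)}{|J|\inf_Jw}\leq\frac C{|J|}\Big(1+\frac{|J|}{d(x)}\Big)^\beta.
\]
Its norm in $L^2(J\times J)$ is at most $C$, because $d(x)\geq\dist(x,\partial J)$ and $2\beta<1$.

In both cases \eqref{eq:kernel} holds, $\|P_r\|\leq C$, and
\[
\|f-P_rf\|_{L^2(J)}^2\leq Ce(J),\qquad e(J):=\inf_{p\in\mathcal P}\int_Jw^2|v-p|^2\,dx.
\]
A given $J$ occurs for $|J|/2<r\leq|J|$. So \eqref{eq:key} will follow from
\begin{equation}\label{eq:goal}
\sum_{J\subset I\text{ dyadic}}|J|^{-2s}e(J)+|I|^{-2s}\|f\|_2^2\leq Ch_I[f].
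\end{equation}

\emph{Step 2: intervals away from the endpoints.} We recall the classical estimate
\begin{equation}\label{eq:classical}
\sum_{J\subset\R\text{ dyadic}}|J|^{-2s}\inf_{p\in\mathcal P}\|G-p\|_{L^2(J)}^2\leq C\E_s[G],\qquad G\in H^s(\R).
\end{equation}
To see it, fix a length $\rho$, split $G$ at frequency $1/\rho$, and apply the Poincar\'e inequality of order $k$ to the low frequency part. The intervals of length $\rho$ then contribute at most $C\rho^{-2s}\int\min\{1,|\rho\xi|^{2k}\}|\hat G|^2\,d\xi$. Since $0<s<k$, the sum over dyadic $\rho$ gives \eqref{eq:classical}. This settles the case $I=\R$.

In the two models we rescale $I_j$ to $(\frac12,1)$ and apply \eqref{eq:classical} to an extension of $v_j-c_j$. Since $w^2\asymp2^{-j(2s-1)}$ on $I_j$, the powers of $2^j$ cancel, and
\[
\sum_{J\subset I_j}|J|^{-2s}e(J)\leq Ca_j^2.
\]
By \eqref{eq:discrete}, the sum over $j$ is at most $Ch_I[f]$.

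\emph{Step 3: intervals at an endpoint.} For $J=(0,2^{-j})$ we choose $p=c_j$ and obtain
\begin{equation}\label{eq:end}
\begin{split}
|J|^{-2s}e(J)&\leq2^{2sj}\int_0^{2^{-j}}w^2|v-c_j|^2\,dx\\
&\leq C\sum_{i=0}^\infty2^{-2si}\big(a_{j+i}^2+|c_{j+i}-c_j|^2\big).
\end{split}
\end{equation}
We have $\sum_j|c_{j+i}-c_j|^2\leq i^2\sum_j|c_{j+1}-c_j|^2$. So the sum over $j$ of the right side of \eqref{eq:end} is at most $Ch_I[f]$. This proves \eqref{eq:goal} for the half-line.

For $I=(0,1)$ we have now treated all $J\subset(0,\frac12)$, and those in $(\frac12,1)$ are handled by reflection. Moreover, \eqref{eq:end} with $j=1$ and the bound on $|c_1|$ give $\int_0^{1/2}|f|^2\leq Ch_I[f]$, because $w^2$ is integrable. The same holds on $(\frac12,1)$. Hence $e(I)\leq\|f\|_2^2\leq Ch_I[f]$, which completes the proof of \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key2}]
For $G\in C_c^\infty(\R)$ and $0<a<k$, Plancherel's theorem shows that $\iint|\Delta_z^kG(x)|^2|z|^{-1-2a}\,dz\,dx$ is a constant multiple of $\E_a[G]$. It follows that
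\begin{equation}\label{eq:two}
\int_\R D_\ell G\,dx\leq C\E_s[G],\qquad
\int_\R D_\ell G\,dx\leq C\Big(\inf_{\supp G}\ell\Big)^{2\theta-2s}\E_\theta[G].
\end{equation}
For the first bound we used $|z|\leq\ell(x)$. For the second, note that if $D_\ell G(x)\neq0$, then some $y\in\supp G$ satisfies $|x-y|<\ell(x)/2$, so that $\ell(x)\geq\frac23\ell(y)$. The first bound settles the case $I=\R$.

Choose a smooth function $\zeta$ with $\zeta=1$ on $(-\infty,\frac13]$ and $\zeta(x)+\zeta(1-x)=1$. Then $\psi(y)=\zeta(y/2)-\zeta(y)$ is supported in $[\frac13,\frac43]\subset Y$. Put $f_j(x)=\psi(2^jx)f(x)$. On the half-line, $f=\sum_jf_j$. On $(0,1)$ we have $\zeta f=\sum_{j\geq1}f_j$, and $(1-\zeta)f$ is treated by reflection. The supports of the $f_j$ have bounded overlap, and $\Delta_z^k$ involves only $k+1$ points. Hence $D_\ell(\sum_jf_j)\leq C\sum_jD_\ell f_j$, and it suffices to show that
\[
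\sum_j\int_\R D_\ell f_j\,dx\leq CZ,\qquad Z:=h_I[f]+\int_I\ell^{-2s}|f|^2\,dx.
\]
The function $2^{j(s-1/2)}f_j(2^{-j}y)$ is $v_j(y)$ times a smooth factor that is supported in $[\frac13,\frac43]$ and has uniformly bounded derivatives. By scaling,
\begin{equation}\label{eq:pieces}
\E_a[f_j]\leq C\,2^{-2j(s-a)}\big(a_j^2+|c_j|^2\big)\qquad\text{for }a\in\{\theta,s\}.
\end{equation}

Let $j_0$ be the largest index with $2^{-j_0}\geq\ell(0)/4$. If $I=(0,1)$ and no index $j\geq1$ has this property, put $j_0=1$. Whenever $2^{-j}\geq\ell(0)/4$, we have $\ell\leq5\cdot2^{-j}$ on $I_j$, and thus
\[
|c_j|^2\leq Ca_j^2+C\,2^{2sj}\int_{I_j}|f|^2\,dx\leq Ca_j^2+C\int_{I_j}\ell^{-2s}|f|^2\,dx.
\]
Together with Corollary~\ref{cor:discrete}, this gives in all cases
\[
\sum_{j\leq j_0}\big(a_j^2+|c_j|^2\big)\leq CZ.
\]
By \eqref{eq:pieces} and the first bound in \eqref{eq:two}, the terms with $j\leq j_0$ contribute at most $CZ$.

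Let $j>j_0$. Since $\ell(0)>2^{1-j_0}$, we have $\ell\geq2^{-j_0}$ on $\supp f_j$. By \eqref{eq:discrete} and the Schwarz inequality, $a_j^2+|c_j|^2\leq C(j-j_0)Z$. The second bound in \eqref{eq:two} and \eqref{eq:pieces} now give
\[
\int_\R D_\ell f_j\,dx\leq C\,(j-j_0)\,2^{-2(s-\theta)(j-j_0)}Z.
\]
The sum over $j>j_0$ is at most $CZ$, as required.
\end{proof}

\section{Optimality and the regional form}\label{sec:optimal}

We shall use the following test functions on the two model intervals. Fix $0\leq\varphi\in C_c^\infty(\R)$, $\varphi\neq0$. For $T\geq1$ let $f_T$ correspond to $g(t)=\varphi(t/T)$. By Lemma~\ref{lem:gsr},
\begin{equation}\label{eq:test}
\sup_{T\geq1}h_I[f_T]<\infty.
\end{equation}

\begin{proof}[Proof of the last assertion of Theorem~\ref{thm:main}]
The triples not covered by (a)--(c) fall into three cases.

\emph{Case 1:} $\gamma+\frac N{2s}<1$. Fix $x_0\in\Omega$, a function $u\in C_c^\infty(\Omega)$ with $u(x_0)=1$, and $\lambda>\E_s[u]$. Let $V=\lambda|B(x_0,\rho)|^{-1}\one_{B(x_0,\rho)}$. Testing with $u$ shows that $E_1$ stays below a negative constant as $\rho\to0$. The right side of \eqref{eq:main}, however, tends to zero.

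\emph{Case 2:} $\gamma=0$ and $N=2s$. For the same potentials, the left side of \eqref{eq:main} is at least $1$ when $\rho$ is small, and $\int V=\lambda$. Since $H^{N/2}$ does not embed locally into $L^\infty$, we can choose $u$ so that $\E_s[u]$, and hence $\lambda$, is as small as we like.

\emph{Case 3:} $\gamma=0$, $N=1$ and $s<1/2$. Here $\Omega$ is an interval, and we may assume that it is one of the models. For $q=2/(1-2s)$ we have $w^q=1/\delta$, so $\|f_T\|_q^q=T\|\varphi\|_q^q$. Given $\lambda>0$, let $V=\lambda(f_T/\|f_T\|_q)^{q-2}$. Then $\int V^{1/(2s)}=\lambda^{1/(2s)}$ and $\int Vf_T^2=\lambda\|f_T\|_q^2$. By \eqref{eq:test}, there is a negative eigenvalue for large $T$, however small $\lambda$ is.
\end{proof}

\begin{rem}
The constant $\Hs$ is sharp on the half-line, by \eqref{eq:test} and because $\int f_T^2x^{-2s}\,dx=T\|\varphi\|_2^2$. Multiplying $f_T$ by a widely spread function of the other variables gives sharpness on a half-space. Dilation about a boundary point with a unique supporting hyperplane then gives it on every convex set.

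For non-integer $s$, convexity cannot simply be dropped. Let $\Omega=\R\setminus\{0\}$ and $u_\pm(x)=f_T(x)\pm f_T(-x)$. Away from the diagonal, $(-\Delta)^s$ has a kernel that is a nonzero multiple of $|x-y|^{-1-2s}$. Hence, with some constant $\nu_s\neq0$,
\[
h_\Omega[u_\pm]=2h_{(0,\infty)}[f_T]\pm\nu_s\iint_{\R^2}\frac{\varphi(t/T)\varphi(t'/T)}{(2\cosh\frac{t-t'}2)^{1+2s}}\,dt\,dt'.
\]
The double integral grows like $T$, so even \eqref{eq:hardy} fails on this set.
\end{rem}

For $1/2<s<1$ there is a version for all domains. It concerns the form studied in \cite{LS,DF},
\[
h_\Omega^{\rm reg}[u]=\iint_{\Omega\times\Omega}\frac{|u(x)-u(y)|^2}{|x-y|^{N+2s}}\,dx\,dy-\mathcal D_{N,s}\int_\Omega\frac{|u(x)|^2}{m_{2s}(x)^{2s}}\,dx.
\]
By \cite{BD,LS}, the sharp constant is $\mathcal D_{N,s}=\frac12|\Sph^{N-1}|\,b_{N,s}\mathcal D_{1,s}$, where
\[
\mathcal D_{1,s}=\varkappa_s\Hs-\frac1s>0,\qquad\varkappa_s=\frac{2\pi}{\Gamma(2s+1)\sin\pi s}.
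\]
The meaning of $\varkappa_s$ is that the double integral over $\R\times\R$ equals $\varkappa_s\E_s$.

\begin{cor}
Let $1/2<s<1$. With $h_\Omega^{\rm reg}$ in place of $h_\Omega$, inequality \eqref{eq:main} holds in cases {\rm(a)--(c)} for every open set $\Omega\subsetneq\R^N$, with a constant independent of $\Omega$.
\end{cor}

\begin{proof}
The only property of the quadratic form $h_\Omega$ used in Sections~\ref{sec:number} and~\ref{sec:critical} is the bound $\int h^\omega[u]\,d\omega\leq Ch_\Omega[u]$, with $h^\omega$ defined by \eqref{eq:homega}. We verify it for $h_\Omega^{\rm reg}$.

By polar coordinates, as in \cite[Lemma~2.4]{LS}, $h_\Omega^{\rm reg}[u]$ equals $\frac12|\Sph^{N-1}|$ times the integral over $\omega$ and $y\in\omega^\perp$ of the one-dimensional forms of the sections. Omitting the interaction between different components of a section makes these forms smaller. So it suffices to prove $h_I^{\rm reg}\geq ch_I$ for intervals.

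If $I$ is unbounded, then $h_I^{\rm reg}=\varkappa_sh_I$. If $I=(0,1)$, then
\[
h_I^{\rm reg}[f]=\varkappa_sh_I[f]-\frac1s\int_0^1\frac{|f|^2}{(1-d)^{2s}}\,dx.
\]
Since $\delta^{-1}=d^{-1}+(1-d)^{-1}$ and $2s>1$, we have $(1-d)^{-2s}\leq\delta^{-2s}-d^{-2s}$. By \eqref{eq:gsr}, the last integral is therefore at most $h_I[f]/\Hs$. Hence $h_I^{\rm reg}\geq(\mathcal D_{1,s}/\Hs)\,h_I$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKS}
A.~Banerjee, M.~Kijaczko, and V.~Sahu.
\newblock Hardy--Sobolev--Maz'ya inequalities for $1<p<2$.
\newblock Preprint, arXiv:2610.22540, 2026.

\bibitem{BBZ}
F.~Bianchi, L.~Brasco, and A.~C. Zagati.
\newblock On the sharp Hardy inequality in Sobolev--Slobodecki\u{\i} spaces.
\newblock {\em Math. Ann.}, 390:493--555, 2024.

\bibitem{BS}
M.~Sh. Birman and M.~Z. Solomyak.
\newblock Piecewise polynomial approximations of functions of the classes $W_p^\alpha$.
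\newblock {\em Mat. Sb.}, 73(115):331--355, 1967.

\bibitem{BD}
K.~Bogdan and B.~Dyda.
\newblock The best constant in a fractional Hardy inequality.
\newblock {\em Math. Nachr.}, 284:629--638, 2011.

\bibitem{Da}
E.~B. Davies.
\newblock {\em Spectral theory and differential operators}.
\newblock Cambridge University Press, Cambridge, 1995.

\bibitem{DF}
B.~Dyda and R.~L. Frank.
\newblock Fractional Hardy--Sobolev--Maz'ya inequality for domains.
\newblock {\em Studia Math.}, 208:151--166, 2012. arXiv:1109.6570.

\bibitem{EE}
T.~Ekholm and A.~Enblom.
\newblock Critical Hardy--Lieb--Thirring inequalities for fourth-order operators in low dimensions.
\newblock {\em Lett. Math. Phys.}, 94:293--312, 2010.

\bibitem{EF1}
T.~Ekholm and R.~L. Frank.
\newblock On Lieb--Thirring inequalities for Schr\"odinger operators with virtual level.
\newblock {\em Comm. Math. Phys.}, 264:725--740, 2006.

\bibitem{EF2}
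T.~Ekholm and R.~L. Frank.
\newblock Lieb--Thirring inequalities on the half-line with critical exponent.
\newblock {\em J. Eur. Math. Soc.}, 10:739--755, 2008.

\bibitem{FMT}
S.~Filippas, L.~Moschini, and A.~Tertikas.
\newblock Sharp trace Hardy--Sobolev--Maz'ya inequalities and the fractional Laplacian.
\newblock {\em Arch. Ration. Mech. Anal.}, 208:109--161, 2013.

\bibitem{Fr1}
R.~L. Frank.
\newblock A simple proof of Hardy--Lieb--Thirring inequalities.
\newblock {\em Comm. Math. Phys.}, 290:789--800, 2009.

\bibitem{Fr2}
R.~L. Frank.
\newblock Cwikel's theorem and the CLR inequality.
\newblock {\em J. Spectr. Theory}, 4:1--21, 2014.

\bibitem{FLS1}
R.~L. Frank, E.~H. Lieb, and R.~Seiringer.
\newblock Hardy--Lieb--Thirring inequalities for fractional Schr\"odinger operators.
\newblock {\em J. Amer. Math. Soc.}, 21:925--950, 2008.

\bibitem{FLS2}
R.~L. Frank, E.~H. Lieb, and R.~Seiringer.
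\newblock Equivalence of Sobolev inequalities and Lieb--Thirring inequalities.
\newblock In {\em XVIth International Congress on Mathematical Physics}, pages 523--535. World Scientific, 2010.

\bibitem{FL}
R.~L. Frank and M.~Loss.
\newblock Hardy--Sobolev--Maz'ya inequalities for arbitrary domains.
\newblock {\em J. Math. Pures Appl.}, 97:39--54, 2012.

\bibitem{LT}
E.~H. Lieb and W.~Thirring.
\newblock Inequalities for the moments of the eigenvalues of the Schr\"odinger Hamiltonian and their relation to Sobolev inequalities.
\newblock In {\em Studies in Mathematical Physics}, pages 269--303. Princeton University Press, 1976.

\bibitem{LS}
M.~Loss and C.~Sloane.
\newblock Hardy inequalities for fractional integrals on general domains.
\newblock {\em J. Funct. Anal.}, 259:1369--1379, 2010.

\bibitem{LY1}
G.~Lu and Q.~Yang.
\newblock Paneitz operators on hyperbolic spaces and high order Hardy--Sobolev--Maz'ya inequalities on half spaces.
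\newblock {\em Amer. J. Math.}, 141:1777--1816, 2019. arXiv:1703.08171.

\bibitem{LY2}
G.~Lu and Q.~Yang.
\newblock Explicit formulas of fractional GJMS operators on hyperbolic spaces and sharp fractional Poincar\'e--Sobolev and Hardy--Sobolev--Maz'ya inequalities.
\newblock Preprint, 2023.

\bibitem{Ma}
V.~G. Maz'ya.
\newblock {\em Sobolev spaces}.
\newblock Springer, Berlin, 1985.

\bibitem{NW}
Y.~Netrusov and T.~Weidl.
\newblock On Lieb--Thirring inequalities for higher order operators with critical and subcritical powers.
\newblock {\em Comm. Math. Phys.}, 182:355--370, 1996.

\bibitem{Ow}
M.~P. Owen.
\newblock The Hardy--Rellich inequality for polyharmonic operators.
\newblock {\em Proc. Roy. Soc. Edinburgh Sect. A}, 129:825--839, 1999.

\bibitem{Ru}
M.~Rumin.
\newblock Spectral density and Sobolev inequalities for pure and mixed states.
\newblock {\em Geom. Funct. Anal.}, 20:817--844, 2010.

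\bibitem{We}
T.~Weidl.
\newblock On the Lieb--Thirring constants $L_{\gamma,1}$ for $\gamma\geq1/2$.
\newblock {\em Comm. Math. Phys.}, 178:135--146, 1996.

\end{thebibliography}

\end{document}
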